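\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ka}{\kappa}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}

\begin{document}

\title{Common Denominators and Kodaira-Iitaka Dimension on Subvarieties}
\author{Claude}
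\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
The purpose of this paper is to give a short and elementary proof of a theorem of T.~Kopp,
which bounds the Kodaira-Iitaka dimension of a sheaf on a normal variety
in terms of its twisted restrictions to a prime divisor.

Section \ref{Prelim} will fix notation. In section \ref{Part I} we will prove the following.

\begin{thm}\label{intro main}
Let $X$ be a normal variety, $Y\subset X$ a prime divisor
and $\sL$ a rank one reflexive sheaf on $X$.
For suitable integers $n_1>0$ and $n_2\geq 0$ we have,
\[
\ka(X,\sL)-1\leq\ka\bigl(Y,\sL^{[n_1]}(-n_2Y)\vert_Y^{**}\bigr). \]
When $Y$ does not lie in the stable base locus of $\sL$,
we can keep $n_2$ fixed and make $n_1$ arbitrarily large.
\end{thm}

The case where $X$ is complete, $Y$ is normal and $\sL$ is invertible is \cite[Theorem 0.1]{Kopp2}.
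Our argument will also give the finer version \cite[Theorem 2.10]{Kopp2},
which describes a whole range of admissible twists.
One clause of that version has to be understood up to multiples,
as we explain in note \ref{multiples}.
A single blow-up will then recover the statement in higher codimension.

\begin{thm}[{\cite[Theorem 0.2]{Kopp2}}]\label{intro subvar}
Let $A$ be a smooth closed subvariety of a complete smooth variety $X$,
and $\sL$ an invertible sheaf with $\ka(X,\sL)\geq0$.
For suitable $\alpha>0$ and integers $n_1>0$, $n_2\geq0$ we have,
\[
\alpha t^{\ka(X,\sL)-1}<h^0(A,\sL^{tn_1}\vert_A\otimes\sym^{tn_2}\sN_{A\vert X}^*)
\quad\text{for all}\ t>0. \]
When $A$ does not lie in the stable base locus of $\sL$, we can make $n_2/n_1$ arbitrarily small.
\end{thm}

In section \ref{Part II} we will see that the remaining principal result of \cite{Kopp2},
which has a separate proof there,
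follows from theorem \ref{intro main} and a dimension count.
It is stated in \cite[Theorem 0.3]{Kopp2} for $X$ normal and in characteristic $0$.
We will need neither assumption.

\begin{thm}\label{intro main2}
Let $A$ and $B$ be normal closed subvarieties of a projective variety $X$,
each a member of a well defined integral family of proper algebraic cycles over a variety
\cite[I.3.10]{Koll}.
Assume that a general closed point of $X$ lies on a member of the first family
and on a member of the second which intersect properly.
Then every invertible sheaf $\sL$ on $X$ satisfies,
\[
\ka(X,\sL)\leq\ka(A,\sL\vert_A)+\ka(B,\sL\vert_B). \]
\end{thm}

These inequalities descend from easy addition \cite[\S 10]{Iitaka}
and from its extension by T.~Peternell, M.~Schneider and A.J.~Sommese \cite{PSS}
to subvarieties with semipositive normal sheaf.
Their basic estimate \cite[Theorem 2.1]{PSS} sums over a range of orders of vanishing,
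whereas theorem \ref{intro main} singles out one ratio $n_2/n_1$.

The only earlier proof of theorem \ref{intro main} known to us is that of \cite{Kopp1,Kopp2}.
It restricts the valuation of $Y$ to the image $V$ of an Iitaka map
and shows, by comparing transcendence degrees, that the restriction is trivial or divisorial.
It then uses Zariski's theorem to extract the divisor by a tower of blow-ups of $V$,
studies the ample cone at the top of the tower,
and transports very ample linear systems back to $X$.

We keep only the comparison of transcendence degrees.
This is a classical argument from valuation theory, see \cite[Chapter VI]{ZS},
and it appears in \cite[Proposition 2.4, Lemma 2.5]{Kopp2};
we give it in full as lemma \ref{count}.
Our contribution is to notice that all the later steps can be replaced by
writing finitely many rational functions over a common denominator.
The degree of the denominator is $n_1$ and its order of vanishing along $Y$ is $n_2$.
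No birational model, ampleness or growth estimate is involved.

For big sheaves on projective varieties,
more precise information comes from slices of Okounkov bodies;
see \cite[\S 4]{LM}, \cite{BKMS} and \cite{Merz}.
Varying the ratio $n_2/n_1$ by multiplying sections, as we do below, is a familiar device there.
That theory extends to sheaves which are not big \cite{KK},
but it rests on valuations of higher rank and on the asymptotics of semigroups,
and we will use none of it.

\section{Preliminary Discussion of Ratios of Sections}\label{Prelim}
\subsection{Denominators and Kodaira-Iitaka Dimension}\ \\
\indent
We work over an algebraically closed field $k$ of any characteristic.
Varieties are integral and need not be complete.
Let $\sM$ be a rank one reflexive sheaf on a variety $Z$.
By a \textit{section of degree} $t>0$ we will mean a global section of
$\sM^{[t]}=(\sM^{\otimes t})^{**}$.

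\begin{defn}[Field of Ratios]
If there is no non-zero section of any degree, put $\ka(Z,\sM)=-\infty$.
Otherwise the ratios $s'/s$ of sections of equal degree, with $s\neq0$,
form a subfield $F(Z,\sM)\subset K(Z)$, and we put,
\[
\ka(Z,\sM)=\td_kF(Z,\sM). \]
A non-zero section $s$ is a \textit{denominator} for $f\in F(Z,\sM)$
if $fs$ is again a global section.
\end{defn}

The product of a denominator for $f$ with any non-zero section is a denominator for $f$.
So finitely many ratios always have a common denominator,
and they have one in every sufficiently divisible degree.

The image of the rational map $(s_0:\cdots:s_N)$ has function field $k(s_1/s_0,\ldots,s_N/s_0)$.
Hence $\ka(Z,\sM)$ is the largest dimension of such an image.
It is therefore the usual Kodaira-Iitaka dimension (see e.g. \cite{Iitaka,BCL}),
written $\ka_g$ in \cite{Kopp2} when $Z$ is not assumed complete.

\subsection{Restriction to a Prime Divisor}\ \\
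\indent
Let $X$, $Y$ and $\sL$ be as in theorem \ref{intro main}.
Since $X$ is normal, $\sO_{X,Y}$ is a discrete valuation ring
and $\sL$ is invertible at the generic point of $Y$.
Write $\nu$ for the \textit{order} of a function or a section along $Y$,
and $\overline f\in K(Y)$ for the restriction of $f\in\sO_{X,Y}$.
For $q\geq0$, the reflexive sheaf $\sL^{[p]}(-qY)$ consists of
the local sections of $\sL^{[p]}$ of order at least $q$. We abbreviate,
\[
\sL_{p,q}=\bigl(\sL^{[p]}(-qY)\vert_Y\bigr)^{**}. \]

\begin{obs}\label{restrict}
Suppose $f_1,\ldots,f_r\in F(X,\sL)\cap\sO_{X,Y}$, with $r\geq0$,
have restrictions which are algebraically independent over $k$.
If $s$ is a common denominator for them, of degree $p$ and order $q$, then,
\[
r\leq\ka(Y,\sL_{p,q}). \]
Indeed, $s,f_1s,\ldots,f_rs$ are global sections of $\sL^{[p]}(-qY)$,
and $s$ generates this sheaf at the generic point of $Y$.
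Their images in $\sL_{p,q}$ thus have ratios $\overline f_1,\ldots,\overline f_r$.
\end{obs}

\section{Kodaira-Iitaka Dimension on a Single Subvariety}\label{Part I}
\subsection{Inequality for a Prime Divisor}\ \\
\indent
Theorem \ref{intro main} is trivial if $\ka(X,\sL)=-\infty$,
so assume $\ka=\ka(X,\sL)\geq0$.
Let $F=F(X,\sL)$ and let $\overline F\subset K(Y)$ be the image of $F\cap\sO_{X,Y}$.
It is a field, because $\overline f\neq0$ implies $1/f\in F\cap\sO_{X,Y}$.
Fix $f_1,\ldots,f_r\in F\cap\sO_{X,Y}$
restricting to a transcendence basis of $\overline F$ over $k$.

\begin{lem}\label{count}
We have $r\geq\ka-1$.
\end{lem}
\begin{proof}
Choose $g_1,\ldots,g_e\in\sO_{X,Y}$ restricting to
a transcendence basis of $K(Y)$ over $\overline F$, so that $e=\dim X-1-r$.
Suppose the $g_i$ satisfied a non-zero polynomial over $F$.
Dividing it by a coefficient of least order and restricting to $Y$,
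we would get a non-zero polynomial over $\overline F$ satisfied by the $\overline g_i$,
which is impossible.
Hence $e\leq\td_FK(X)=\dim X-\ka$.
\end{proof}

\begin{proof}[Proof of theorem \ref{intro main}]
Let $s$ be a common denominator for $f_1,\ldots,f_r$,
let $n_1$ be its degree and let $n_2$ be its order.
By lemma \ref{count} and observation \ref{restrict},
\[
\ka-1\leq r\leq\ka(Y,\sL_{n_1,n_2}). \]
If $Y$ does not lie in the stable base locus, some section $u$ has order $0$.
Replacing $s$ by $su^N$ then leaves $n_2$ unchanged and makes $n_1$ as large as we wish.
\end{proof}

Other choices of denominator give the finer statement.

\begin{thm}\label{main div}
Let $X,Y,\sL$ be as in theorem \ref{intro main}, with $\ka=\ka(X,\sL)\geq0$.
Let $a>0$ be sufficiently divisible
and let $m$ be the least order of a non-zero section of degree $a$,
so that $m=0$ unless $Y$ is a fixed component of $\sL^{[a]}$.
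Then at least one of the following is true.
\begin{enumerate}
\item $\ka\leq\ka(Y,\sL_{a,m})$.
\item $0\leq\ka(Y,\sL_{a,m})$, and there is an integer $c>0$ such that,
\[
\ka-1\leq\ka(Y,\sL_{na,nm+b})
\quad\text{for all}\ n,b>0\ \text{with}\ \frac bn\leq c\ \text{and}\ c\mid b. \]
\end{enumerate}
\end{thm}
\begin{proof}
If $\nu$ vanishes on $F^\times$, then $\overline F\cong F$, so $r=\ka$.
Moreover all non-zero sections of degree $a$ have order $m$.
Observation \ref{restrict}, applied to a common denominator of degree $a$, gives (1).

Otherwise fix $f_0\in F$ with $\nu(f_0)<0$,
and let $s$ be a common denominator of degree $a$ for $f_0,f_1,\ldots,f_r$.
Then $m\leq\nu(f_0s)<\nu(s)$, so $c=\nu(s)-m$ is positive.
Let $u$ be a section of degree $a$ and order $m$.
It restricts to a non-zero section of $\sL_{a,m}$.
For $b=jc$ with $1\leq j\leq n$, the section $s^ju^{n-j}$
is a common denominator of degree $na$ and order $nm+b$.
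Lemma \ref{count} and observation \ref{restrict} now give (2).
\end{proof}

\begin{note}\label{multiples}
Any pair with $0<b/n\leq c$ meets the divisibility condition once it is replaced by $(cn,cb)$.
So that condition can be dropped whenever $\sL_{cp,cq}\cong\sL_{p,q}^{[c]}$ for all $p,q$.
This holds if $\sL$ and $\sO_X(Y)$ are invertible,
and also if $Y$ is normal with $\codim_Y(Y\cap\Sing X)\geq2$.

No divisibility condition is printed in \cite[Theorem 2.10]{Kopp2},
but the proof there passes from an ample $\Q$-divisor to a very ample multiple.
Example \ref{weighted} will show that some such condition is necessary in general.
\end{note}

\subsection{Application to Higher Codimension}\ \\
\indent
We will prove theorem \ref{intro subvar} in a form which includes
the small normal pairs of \cite[Theorem 2.12]{Kopp2}.

\begin{thm}\label{main subvar}
Let $A$ be a normal subvariety of a normal variety $X$ with $\codim_A(A\cap\Sing X)\geq2$,
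and let $\sL$ be a rank one reflexive sheaf with $\ka(X,\sL)\geq0$.
There are integers $n_1>0$, $n_2\geq0$ and $r\geq\max\{0,\ka(X,\sL)-1\}$ such that,
\[
\binom{t+r}{r}\leq
h^0\bigl(A,(\sL^{[tn_1]}\vert_A\otimes\sym^{tn_2}\sN_{A\vert X}^*)^{**}\bigr)
\quad\text{for all}\ t>0. \]
When $A$ does not lie in the stable base locus of $\sL$, we can make $n_2/n_1$ arbitrarily small.
\end{thm}
\begin{proof}
Delete $\Sing X\cup\Sing A\cup(\overline A\setminus A)$ from $X$.
This does not decrease $\ka(X,\sL)$.
It removes from the normal variety $A$ a set of codimension at least $2$,
so it does not change the sections of a reflexive sheaf on $A$.
We may thus take $X$ and $A$ smooth, $A$ closed and $\sL$ invertible.

Suppose $A\neq X$, and let $\pi$ be the blow-up of $X$ along $A$,
with exceptional divisor $Y=\bP(\sN_{A\vert X}^*)$.
By \cite[II.8.24, II.7.11]{Hart} and the projection formula,
\[
H^0\bigl(Y,(\pi^*\sL)_{p,q}\bigr)=H^0(A,\sL^p\vert_A\otimes\sym^q\sN_{A\vert X}^*)
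\quad\text{for}\ q\geq0. \]
The proof of theorem \ref{intro main} supplies $n_1,n_2,r$ as required,
together with sections $\sigma_0,\ldots,\sigma_r$ of $(\pi^*\sL)_{n_1,n_2}$
whose ratios $\sigma_1/\sigma_0,\ldots,\sigma_r/\sigma_0$ are algebraically independent.
The $\binom{t+r}{r}$ monomials of degree $t$ in the $\sigma_i$ are then
linearly independent sections of $(\pi^*\sL)_{tn_1,tn_2}$.
If $A=X$, count monomials on $X$ itself, with $n_2=0$ and $r=\ka(X,\sL)$.
\end{proof}

Theorem \ref{intro subvar} follows, with any $0<\alpha<1/r!$.

\subsection{An Example}\ \\
\indent
The following justifies the last claim of note \ref{multiples}.

\begin{exam}\label{weighted}
Let $x,y$ be affine coordinates on $\bP^2$
and let $X$ be the weighted blow-up of the origin with $\nu(x)=2$, $\nu(y)=3$.
Let $Y\cong\bP^1$ be the exceptional curve and $\sL$ the pullback of $\sO(1)$.
Then $\ka(X,\sL)=2$, $m=0$, and $\sL$ is trivial near $Y$.
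So (1) of theorem \ref{main div} fails for every $a$.

For $b=1$ and any $n$ we have $\sL_{na,1}\cong\sO_X(-Y)/\sO_X(-2Y)$.
On the two toric charts covering $Y$, the sections of this sheaf are spanned by
the monomials $x^iy^j$ with $2i+3j=1$,
subject to $i\geq0$ on one chart and to $j\geq0$ on the other.
No monomial satisfies both conditions.
Thus $\sL_{na,1}$ is an invertible sheaf on $\bP^1$ without sections,
and $\ka(Y,\sL_{na,1})=-\infty$ however large $n$ is.
\end{exam}

\section{Kodaira-Iitaka Dimension on Two Moving Subvarieties}\label{Part II}
\subsection{Inequality for One Family}\ \\
\indent
Let $X$ be a projective variety.
We first recall what we need about the families of \cite[I.3.10]{Koll}.
An integral family over a variety $S$, having $[A]$ as its member at a closed point $o$,
is carried by a closed subvariety $\sA\subset X\times S$.
The fibers of $\sA\to S$ have pure dimension $\dim A$ and are the supports of the members.
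The members are computed by flat limits, so that in particular,
\begin{enumerate}
\item[$(*)$]
if $R$ is a discrete valuation ring of $K(S)$ dominating $\sO_{S,o}$, with residue field $k'$,
then the closure in $X\times\operatorname{Spec}R$ of the generic fiber of $\sA$
has a special fiber whose cycle is $[A_{k'}]$.
\end{enumerate}

Let $\sL$ be an invertible sheaf with $\ka=\ka(X,\sL)\geq0$.
Choose a transcendence basis $h_1,\ldots,h_\ka$ of $F(X,\sL)$
and a common denominator $s$ for it.
On $U=\{s\neq0\}$ we obtain a dominant morphism,
\[
\varphi=(h_1,\ldots,h_\ka):U\to\bA^\ka. \]

The next statement is a form of the semicontinuity of Kodaira-Iitaka dimension, cf. \cite{LS}.
The way normalization is used in its proof comes from Hironaka's lemma \cite[III.9.12]{Hart}.

\begin{prop}\label{one family}
Suppose $A$ is normal.
Let $A'$ be the support of any member of the family, let $x\in A'\cap U$ be a closed point,
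and let $G$ be the fiber of $\varphi$ through $x$.
Then $\ka(A,\sL\vert_A)\geq0$ and,
\[
\dim_x(A'\cap G)\geq\dim A-\ka(A,\sL\vert_A). \]
\end{prop}
\begin{proof}
The set $A'\cap G$ is a fiber of the morphism,
\[
\Phi=\varphi\times\mathrm{id}:\sA\cap(U\times S)\to\bA^\ka\times S, \]
whose source is a variety of dimension $\dim A+\dim S$.
Let $d$ be the dimension of the image of $\Phi$.
Every component of every fiber has dimension at least $\dim A+\dim S-d$,
so it is enough to show that $d\leq\ka(A,\sL\vert_A)+\dim S$.
This is clear if $S$ is a point.

Otherwise, in the normalized blow-up of $S$ at $o$, choose a smooth affine open set $S'$
on which the preimage of $o$ is supported on a smooth principal prime divisor $E=\dv(z)$.
Let $\sA'\subset X\times S'$ be the closure of the generic fiber of $\sA$,
and let $Z\to\sA'$ be its normalization.
The zero set of $z$ on $\sA'$ lies in $A\times E$.
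By $(*)$ with $R=\sO_{S',E}$, it is all of $A\times E$,
and $z$ generates the maximal ideal of $\sA'$ at the generic point of $A\times E$.
So $\sA'$ is regular at that point and $Z\to\sA'$ is an isomorphism over it.
By finiteness, every component of the divisor of $z$ on $Z$ maps onto $A\times E$.
This divisor is therefore a single prime divisor $Y$, finite and birational over $A\times E$.
Since $A\times E$ is normal, $Y\cong A\times E$.

Pull $\sL$ back to $Z$.
The field $F(Z,\sL)$ contains the $h_i$ and the coordinate ring of $S'$, so $d\leq\ka(Z,\sL)$.
As $\sO_Z(Y)$ is trivial, theorem \ref{intro main} gives,
\[
d-1\leq\ka(A\times E,\sL^{n_1})\leq\ka(A,\sL\vert_A)+\dim E. \]
The second inequality holds because
$H^0(A\times E,\sL^t)=H^0(A,\sL^t\vert_A)\otimes_kH^0(E,\sO_E)$ for all $t$.
Since $\dim E=\dim S-1$, we are done.
\end{proof}

\subsection{Inequality for Two Families}\ \\
\indent
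It remains to intersect two members inside a fiber of $\varphi$.

\begin{proof}[Proof of theorem \ref{intro main2}]
We may assume $\ka=\ka(X,\sL)\geq0$.
Let $U'\subset U$ be a dense open set at whose closed points the intersection hypothesis holds.
A general fiber $G$ of $\varphi$ meets $U'$ and has pure dimension $\dim X-\ka$.
Give $G$ its reduced structure and choose a closed point $x\in G\cap U'$ at which $G$ is smooth.
Let $A'$ and $B'$ be the supports of members of the two families
which pass through $x$ and intersect properly.

We apply the usual lower bound for the dimension of an intersection in a smooth variety
to $A'\cap G$ and $B'\cap G$ near $x$.
Together with proposition \ref{one family} it gives,
\begin{align*}
\dim A+\dim B-\dim X
&\geq\dim_x(A'\cap B'\cap G)\\
&\geq\dim_x(A'\cap G)+\dim_x(B'\cap G)-\dim G\\
&\geq\dim A-\ka(A,\sL\vert_A)+\dim B-\ka(B,\sL\vert_B)-\dim X+\ka.
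\end{align*}
Cancelling, we find $\ka\leq\ka(A,\sL\vert_A)+\ka(B,\sL\vert_B)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL}
S.~Boucksom, S.~Cacciola and A.F.~Lopez.
Augmented base loci and restricted volumes on normal varieties.
arXiv:1305.4284, 2013.

\bibitem{BKMS}
S.~Boucksom, A.~K\"uronya, C.~Maclean and T.~Szemberg.
Vanishing sequences and Okounkov bodies.
arXiv:1306.2181, 2013.

\bibitem{Hart}
R.~Hartshorne.
\textit{Algebraic Geometry}.
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Iitaka}
S.~Iitaka.
\textit{Algebraic Geometry}.
Graduate Texts in Mathematics 76, Springer, 1982.

\bibitem{KK}
K.~Kaveh and A.G.~Khovanskii.
Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory.
\textit{Ann. of Math.}, 176:925--978, 2012.

\bibitem{Koll}
J.~Koll\'ar.
\textit{Rational Curves on Algebraic Varieties}.
Springer, 1996.

\bibitem{Kopp1}
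T.~Kopp.
Kodaira-Iitaka dimension on a normal prime divisor.
arXiv:0812.3454, 2008.

\bibitem{Kopp2}
T.~Kopp.
Some inequalities for Kodaira-Iitaka dimension on subvarieties.
arXiv:0910.4235, 2009.

\bibitem{LM}
R.~Lazarsfeld and M.~Musta\c{t}\u{a}.
Convex bodies associated to linear series.
\textit{Ann. Sci. \'Ec. Norm. Sup\'er.}, 42:783--835, 2009.

\bibitem{LS}
D.~Lieberman and E.~Sernesi.
Semicontinuity of $L$-dimension.
\textit{Math. Ann.}, 225:77--88, 1977.

\bibitem{Merz}
G.~Merz.
On Newton-Okounkov bodies of graded linear series.
arXiv:1801.04611, 2018.

\bibitem{PSS}
T.~Peternell, M.~Schneider and A.J.~Sommese.
Kodaira dimension of subvarieties.
\textit{Internat. J. Math.}, 10:1065--1079, 1999. arXiv:math/9804034.

\bibitem{ZS}
O.~Zariski and P.~Samuel.
\textit{Commutative Algebra}, volume II.
Van Nostrand, 1960.

\end{thebibliography}

\end{document}
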